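\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\F}{\widehat{F}}
\newcommand{\s}{\mathfrak s}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}

\title[Complex conjugation and contact invariants]{Complex conjugation and the
vanishing of Ozsv\'ath--Szab\'o contact invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghiggini found infinitely many weakly fillable contact structures on the
$0$--surgery on the right-handed trefoil whose untwisted Ozsv\'ath--Szab\'o
invariant over $\Z/2\Z$ is zero. In this article we give a short proof of his
theorem. We attach one Weinstein handle to the neighbourhood of a cuspidal
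cubic, and observe that complex conjugation makes the $Spin^c$--structures of
the resulting $4$--manifold cancel in pairs.
\end{abstract}

\maketitle

\section{Introduction}

The Ozsv\'ath--Szab\'o invariant of a closed contact $3$--manifold $(Y,\xi)$ is
a class $c(\xi)\in\HF(-Y)$, see \cite{OS:contact}. It is non zero when $\xi$
has a strong symplectic filling, while a weak filling guarantees non vanishing
only with twisted coefficients \cite{OS:genus}. Ghiggini \cite{Gh} showed by
examples that the twisting is really needed. Here Heegaard--Floer homology has
untwisted $\Z/2\Z$ coefficients, contact structures are cooriented, and
contactomorphisms preserve coorientations.

The examples live on the torus bundle
$$M_0=(T^2\times\R)\big/\,(\mathbf v,t)\sim(A\mathbf v,t-1),\qquad
A=\begin{pmatrix}1&1\\-1&0\end{pmatrix}.$$
Given an integer $n>0$, Giroux's contact structure $\xi_n$ on $M_0$ \cite{Gi}
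is the kernel of
$$\alpha_n=\sin(\phi(t))\,dx+\cos(\phi(t))\,dy,$$
where $\mathbf v=(x,y)$ and $\phi:\R\to\R$ is any smooth function such that
\begin{enumerate}
\item[(i)] $\phi'>0$,
\item[(ii)] the cooriented plane field $\ker\alpha_n$ descends to $M_0$,
\item[(iii)] $(2n-1)\pi\le\sup_t\,(\phi(t+1)-\phi(t))<2n\pi$.
\end{enumerate}
Every $\xi_n$ is weakly fillable \cite{DG}. Our purpose is to give a new proof
of the following result.

\begin{theorem}[\cite{Gh}, Theorem 1.1]\label{main}
For every even $n>0$ we have $c(\xi_n)=0$ in $\HF(-M_0)$.
\end{theorem}

The proof goes as follows. The manifold $M_0$ bounds the family $X$ of cubic
curves $w^2=z^3+\lambda$, $|\lambda|\le1$. For degree reasons, it is enough to
show that the map $\HF(-M_0)\to\HF(S^3)=\Z/2\Z$ induced by $X$ kills
$c(\xi_n)$. After one Legendrian surgery, the image of $c(\xi_n)$ becomes a sum
over the $Spin^c$--structures of a larger $4$--manifold $N$. Complex
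conjugation shows that $\s$ and $\overline\s$ contribute equally. When $n$ is
even $N$ is not spin, so $\s\neq\overline\s$ for all $\s$ and the sum is zero.

This should be compared with the earlier proofs. The one in \cite{Gh} needs the
Heegaard--Floer homology of the Brieskorn spheres $\Sigma(2,3,6n+5)$, a basis
of one of its graded pieces made of invariants of Stein fillable structures
\cite{Pl}, and the classification of the tight contact structures on $M_0$.
Theorem \ref{main} also follows from later and more general vanishing theorems
for Giroux torsion. Lisca and Stipsicz \cite{LS:torsion} use Stein cobordisms
built from relations in the mapping class group of the torus, together with
$HF^+$ and $HF^\infty$. Ghiggini, Honda and Van Horn-Morris \cite{GHV}, Massot
\cite{Mas} and Mathews \cite{Mat} use sutured Floer homology, its gluing
properties, and convex surface theory on $T^2\times[0,1]$. We use none of these
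tools. The only Floer groups we need to know are those of $S^3$ and of the
Poincar\'e sphere, both of rank one, and the only contact topology is Gray's
theorem and the Weinstein handle.

Several ideas are borrowed. The Legendrian surgery, and the plan of getting a
cancellation modulo $2$ from an involution, come from \cite{Gh}, where the
involution is the algebraic conjugation symmetry of $\HF$. The manifold $N$ is
a Gompf nucleus \cite{Go}, and Plamenevskaya \cite{Pl} evaluated its cobordism
maps on contact classes. Conjugate $Spin^c$--structures are cancelled in pairs,
for cobordisms between $L$--spaces, in \cite{LS:II}, Section 3. Contact classes
are constrained by means of contactomorphisms in \cite{Mas}, Section 3, and
involutions of cobordisms which conjugate $Spin^c$--structures appear in
\cite{DHM}. What seems to be new is to move the cancellation to $\HF(S^3)$,
where it depends only on the parity of an intersection form.

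\section{Contact invariants and symmetries}

\subsection{Cobordism maps}
A connected oriented cobordism $W$ between connected $3$--manifolds $Y_1$ and
$Y_2$ induces maps $\F_{W,\s}:\HF(Y_1)\to\HF(Y_2)$ for $\s\in Spin^c(W)$. Only
finitely many are non zero, and their sum is denoted by $\F_W$. Strictly
speaking, the groups depend on base points and the maps on an arc in $W$
joining them \cite{JTZ,Ze}. The choice of the arc is immaterial when $W$ is
simply connected.

\begin{theorem}[\cite{OS:triangles}, Section 3; see also \cite{Ze}]
\label{functor}
The maps compose according to the rule
$\F_{W_1\cup W_2}=\F_{W_2}\circ\F_{W_1}$. If $f$ is an orientation preserving
diffeomorphism of $W$ which fixes the arc pointwise, then
$f_*\circ\F_{W,f^*\s}=\F_{W,\s}\circ f_*$.
\end{theorem}

We write $\overline W$ for $W$ regarded as a cobordism from $-Y_2$ to $-Y_1$.
If $N$ is a compact oriented $4$--manifold with connected boundary,
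$\overline N$ is the complement of a ball in $N$, regarded as a cobordism from
$-\partial N$ to $S^3$.

\begin{theorem}[\cite{OS:graded}, Lemma 3.1, Remark 3.2 and Section 8.1]
\label{exact}
Let $X$ be the $4$--ball with a $2$--handle attached along the $0$--framed
right-handed trefoil $K$. There is an exact sequence
$$\HF(-S^3_{+1}(K))\xrightarrow{\ G\ }\HF(-\partial X)
\xrightarrow{\ \F_{\overline X}\ }\HF(S^3),$$
and the component of $G$ in the torsion $Spin^c$--structure has degree
$-\frac12$. Moreover $-S^3_{+1}(K)$ is the Poincar\'e sphere $\Sigma(2,3,5)$,
whose group $\HF$ is $\Z/2\Z$ in degree $2$.
\end{theorem}

This is the usual surgery sequence $\HF(Y)\to\HF(Y_0)\to\HF(Y_1)$, for the core
of the surgery in the homology sphere $Y=-S^3_{+1}(K)$.

\subsection{Properties of the contact invariant}
We use three standard facts.

\begin{theorem}\label{contact}
Let $(Y,\xi)$ be a closed connected contact $3$--manifold.
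\begin{enumerate}
\item[(a)] {\rm(\cite{OS:contact}, Theorem 1.3; \cite{HT}, Theorem 1.)} A
contactomorphism $f:(Y,\xi)\to(Y',\xi')$ which respects the base points
satisfies $f_*c(\xi)=c(\xi')$.
\item[(b)] {\rm(\cite{OS:contact}, Theorem 4.2; \cite{LS:I}, Theorem 2.3.)} If
$W$ is the cobordism from $(Y,\xi)$ to $(Y',\xi')$ given by a Weinstein
$2$--handle, then $\F_{\overline W}(c(\xi'))=c(\xi)$.
\item[(c)] {\rm(\cite{OS:contact}, Proposition 4.6.)} Suppose that $Y$ bounds a
compact almost complex $4$--manifold $X$ with $c_1(X)=0$, and that $\xi$ is
homotopic to the field of complex tangencies of $Y$. Then $c(\xi)$ lies in a
torsion $Spin^c$--structure, in degree
$\frac14(2\chi(X)+3\sigma(X))-\frac12$.
\end{enumerate}
\end{theorem}

\subsection{A cancellation lemma}

\begin{lemma}\label{cancel}
Let $N$ be a compact, oriented, simply connected $4$--manifold with connected
boundary and odd intersection form, and let $\eta$ be a positive contact
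structure on $\partial N$. Suppose that an orientation preserving
diffeomorphism $\tau$ of $N$
\begin{enumerate}
\item restricts to a contactomorphism of $(\partial N,\eta)$,
\item acts as $-1$ on $H_2(N;\Z)$,
\item preserves a ball in the interior of $N$, and fixes pointwise an arc from
this ball to $\partial N$.
\end{enumerate}
Then $\F_{\overline N}(c(\eta))=0$.
\end{lemma}

\begin{proof}
Define $\overline N$ using the ball and the arc in (3), and put
$$m(\s)=\F_{\overline N,\s}(c(\eta))\in\HF(S^3)=\Z/2\Z .$$
The map $\tau_*$ fixes $c(\eta)$ by Theorem \ref{contact}(a), and it is
necessarily the identity on $\Z/2\Z$. Hence $m(\tau^*\s)=m(\s)$ by Theorem
\ref{functor}.

As $N$ is simply connected, a $Spin^c$--structure is determined by the values
of its first Chern class on $H_2(N;\Z)$. So (2) says that $\tau^*\s$ is the
conjugate structure $\overline\s$. Furthermore $c_1(\s)$ is odd on any class of
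odd square, so $c_1(\s)\ne0$ and $\overline\s\neq\s$. The terms of
$\sum_\s m(\s)$ therefore cancel in pairs.
\end{proof}

\section{Vanishing of the contact invariant of $\xi_n$ for even $n$}

\subsection{The contact structures $\xi_n$ on the boundary of the cusp
neighbourhood}
Consider the compact complex surface with boundary
$$X=\bigl\{([z:w:h],\lambda)\in\C P^2\times\C\ :\
w^2h=z^3+\lambda h^3,\ |\lambda|\le1\bigr\}.$$
The projection to $\lambda$ is an elliptic fibration with one singular fibre, a
cusp, and with the section $D=\{[0:1:0]\}\times\{|\lambda|\le1\}$. Away from
$D$ we set $h=1$ and use $(z,w)$ as coordinates. Near $D$ we have the
coordinates $(\nu,\lambda)$, where $\nu=z/w$ and $D=\{\nu=0\}$.

It is classical that the cusp neighbourhood $X$ is the $4$--ball with a
$2$--handle attached along the $0$--framed right-handed trefoil, the link of
the singularity $w^2=z^3$; see \cite{GS}, Chapter 8. Thus $X$ is the manifold
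of Theorem \ref{exact}. The fibre $E$ over $\lambda=1$ meets $D$ once, so it
generates $H_2(X;\Z)=\Z$.

To describe $\partial X$, identify $E$ with $\C/\Lambda$ by the coordinate
$u=\int dz/w$, with origin at the point at infinity. Put $\zeta=e^{\pi i/3}$.
The automorphism $\rho(z,w)=(\zeta^2z,-w)$ of $E$ multiplies $dz/w$, and hence
$u$, by $-\zeta^2=\zeta^{-1}$. The map
\begin{equation}\label{psi}
\Psi:E\times\R\to\partial X,\qquad
\Psi(z,w,t)=(e^{2\pi it/3}z,\;e^{\pi it}w)
\end{equation}
takes $E\times\{t\}$ biholomorphically onto the fibre over $e^{2\pi it}$, and
$\Psi(P,t)=\Psi(\rho(P),t-1)$ for $P\in E$. So, as oriented manifolds,
$$\partial X=(\C/\Lambda\times\R)\big/\,(u,t)\sim(\zeta^{-1}u,t-1).$$

\begin{lemma}\label{model}
Let $k=2\pi n-\frac\pi3$. There is an orientation preserving diffeomorphism
$M_0\to\partial X$ which takes $\xi_n$ to the kernel of
$$\beta=\re(e^{ikt}du).$$
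\end{lemma}

\begin{proof}
The lattice $\Lambda$ is invariant under $\zeta$, so it equals
$\ell(\Z+\zeta\Z)$ for some $\ell\in\C^*$. Set $u=\ell(x+\zeta y)$. Since
$\zeta^{-1}=1-\zeta$, multiplication by $\zeta^{-1}$ has matrix $A$ in the
coordinates $(x,y)$. This identifies $M_0$ with $\partial X$, preserving
orientations.

A linear change of coordinates with positive determinant acts on the circle of
directions of covectors by an orientation preserving diffeomorphism which
commutes with the antipodal map. Therefore
$\alpha_n=\re\bigl(e^{i(\phi-\pi/2)}(dx+i\,dy)\bigr)$ is a positive multiple of
$\re(e^{i\psi(t)}du)$, where $\psi=g\circ\phi$ for a function $g$ with $g'>0$
and $g(\theta+\pi)=g(\theta)+\pi$. By (ii) and continuity,
$\psi(t+1)-\psi(t)=2\pi j-\frac\pi3$ for a fixed integer $j$. Applying $g^{-1}$
we get $(2j-1)\pi<\phi(t+1)-\phi(t)<2j\pi$ for all $t$, so $j=n$ by (iii).

For $s\in[0,1]$ the functions $\psi_s(t)=(1-s)\psi(t)+skt$ thus satisfy
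$\psi_s'>0$ and $\psi_s(t+1)=\psi_s(t)+k$. Hence $\re(e^{i\psi_s}du)$ is a path
of contact forms on $\partial X$, and Gray's theorem concludes the proof.
\end{proof}

From now on $(M_0,\xi_n)$ stands for $(\partial X,\ker\beta)$. Let $\tau:X\to X$
be complex conjugation of all the coordinates. It preserves the orientation of
$X$. Since $E$ and $dz/w$ are defined over $\R$, formula \eqref{psi} shows that
$\tau(u,t)=(\overline u,-t)$ on $\partial X$. In particular $\tau^*\beta=\beta$.

\subsection{A symmetric Legendrian surgery}
The knot $L=\partial D=\{u=0\}$ is Legendrian. Let $W$ be the cobordism given
by a thin Weinstein handle attached along $L$, let $N=X\cup W$, and let $\eta$
be the resulting contact structure on $\partial N$. (The union $X\cup W$ is
only a smooth one.) The manifold $N$ is simply connected, and $H_2(N;\Z)$ has a
basis formed by $E$ and by the sphere $S$ obtained by capping $D$ with the core
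of the handle.

Near $L$ the function $v=e^{ikt}u$ is well defined on $\partial X$. In the
coordinates $t\in\R/\Z$, $a=\re v$, $b=k\im v$ we have
\begin{equation}\label{local}
\beta=\re(dv-ikv\,dt)=da+b\,dt,\qquad\tau(t,a,b)=(-t,a,-b).
\end{equation}

\begin{lemma}\label{square}
The sphere $S$ has self-intersection $-n-1$.
\end{lemma}

\begin{proof}
The normal bundle of $D$ is trivialised by $d\nu$. On $E$ we have
$\nu=\kappa u+O(|u|^2)$ with $\kappa\ne0$, so by \eqref{psi} we have on
$\partial X$
$$\nu=\kappa e^{-\pi it/3}u+O(|u|^2)=\kappa e^{-2\pi int}v+O(|v|^2).$$
By \eqref{local} the contact framing of $L$ is constant in the coordinate $v$.
It therefore makes $-n$ turns with respect to the framing which extends over
$D$. The framing of a Weinstein handle is one less than the contact framing.
\end{proof}

\begin{lemma}\label{extend}
The involution $\tau$ extends to a diffeomorphism of $N$ which satisfies
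conditions {\rm(1)--(3)} of Lemma \ref{cancel}.
\end{lemma}

\begin{proof}
Weinstein's handle \cite{We} is a region of $\R^2\times\R^2$, with coordinates
$(q,p)$, defined by inequalities in $|q|$ and $|p|$. It carries the Liouville
form $2p\cdot dq+q\cdot dp$ and is attached along a part of $\{|q|=1\}$. There
we put
$$q=(\cos2\pi t,\sin2\pi t),\qquad a=p\cdot q,\qquad b=p\cdot\frac{dq}{dt},$$
and the Liouville form restricts to $da+b\,dt$. We glue the handle to a piece
$M_0\times[0,1]$ of the symplectisation by means of these coordinates and of
the Liouville flows.

The reflection $(q_1,q_2,p_1,p_2)\mapsto(q_1,-q_2,p_1,-p_2)$ preserves the
handle and its Liouville form, and sends $(t,a,b)$ to $(-t,a,-b)$. By
\eqref{local} it fits together with $\tau\times\mathrm{id}$ to give an
involution of $W$ which preserves the Liouville form. This extends $\tau$ to
$N$ and proves (1). Each of $E$ and $S$ is mapped to itself with its
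orientation reversed, which proves (2). For (3), take the round ball of small
radius $\varepsilon$ about $(z,w)=(0,0)$ and the arc
$\{z=0,\ w\in[\varepsilon,1]\}$, continued vertically through
$M_0\times[0,1]$.
\end{proof}

\subsection{Computation of the degree}

\begin{lemma}\label{degree}
The class $c(\xi_n)$ lies in the torsion $Spin^c$--structure, in degree
$\frac12$.
\end{lemma}

\begin{proof}
The forms $(1-s)\beta+s\,dt$ are nowhere zero, so $\xi_n$ is homotopic to
$\ker dt$. This is the field of tangent planes to the fibres, that is, the
field of complex tangencies of $\partial X$. The generator $E$ of $H_2(X;\Z)$
is a complex torus with trivial normal bundle, so $c_1(X)=0$. Since $\chi(X)=2$
and $\sigma(X)=0$, the claim follows from Theorem \ref{contact}(c).
\end{proof}

\subsection{Computation of the contact invariant}

\begin{proof}[Proof of Theorem \ref{main}]
Let $n$ be even. Then the intersection form of $N$ is odd by Lemma
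\ref{square}, so Lemma \ref{extend} allows us to apply Lemma \ref{cancel}.
Together with Theorem \ref{contact}(b) and the composition rule, it gives
$$\F_{\overline X}(c(\xi_n))
=\F_{\overline X}\bigl(\F_{\overline W}(c(\eta))\bigr)
=\F_{\overline N}(c(\eta))=0 .$$
By Theorem \ref{exact}, $c(\xi_n)$ is in the image of $G$, and so its component
in the torsion $Spin^c$--structure lies in degree $2-\frac12=\frac32$. By Lemma
\ref{degree} this component is all of $c(\xi_n)$ and lies in degree $\frac12$.
Hence $c(\xi_n)=0$.
\end{proof}

As in \cite{Gh}, the non vanishing theorem for strong fillings
(\cite{OS:genus}, Theorem 4.2) now gives the following consequence.

\begin{cor}
For even $n$ the weakly fillable contact structure $\xi_n$ has no strong
symplectic filling.
\end{cor}

\section{A remark on odd $n$ and on signs}
Both hypotheses of Theorem \ref{main}, the parity of $n$ and the $\Z/2\Z$
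coefficients, enter through Lemma \ref{cancel}. For odd $n$ the manifold $N$ is
spin, and its spin structure is left without a partner. The corresponding term
is non zero for $n=1$, because $\xi_1$ is Stein fillable. Over $\Z$ one would
have to determine the relative sign of the two terms in each pair, and we have
not done so. The vanishing of $c(\xi_n)$ over $\Z$ for all $n\ge2$ is known by
\cite{LS:torsion,GHV}, and we do not claim a new proof of that extension.

\end{document}
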